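\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cp}{\mathrm{Cap}}
\newcommand{\cB}{\overline{B}}
\newcommand{\W}{\mathcal{W}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Unavoidable balls and Wiener's test]{Unavoidable collections of balls and Wiener's test for arbitrary isotropic L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A collection of disjoint balls in $\R^d$ is unavoidable for a transient process if it is hit almost surely from every starting point. The known series tests for this property require a Green function that is essentially decreasing and satisfies a scaling or doubling condition. We prove such a test for every transient isotropic L\'evy process in dimension $d\ge2$, and for every transient unimodal one in dimension $1$. The Green function need not exist. For the same processes we prove Wiener's test at infinity, which decides avoidability without any separation of the balls. We also show that the separation condition in the series test is optimal for each process when $d\ge 3$, and that both tests fail for symmetric L\'evy processes in every dimension.
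\end{abstract}

\subjclass[2020]{Primary 60J45, 60G51; Secondary 31B15}
\keywords{Isotropic L\'evy process, unavoidable set, Wiener's test, potential measure}

\maketitle

\section{Introduction}

Let $B_n=\cB(x_n,r_n)$, $n\ge1$, be pairwise disjoint closed balls in $\R^d\setminus\{0\}$, only finitely many of which meet any bounded set, and put $A=\bigcup_nB_n$. Let $X=(X_t,\P_x)$ be a transient L\'evy process in $\R^d$. For a closed set $F$ write $T_F=\inf\{t\ge0: X_t\in F\}$. We call $F$ \emph{unavoidable} if $\P_x(T_F<\infty)=1$ for every $x\in\R^d$, and \emph{avoidable} otherwise. The problem is to tell from the centers and radii whether $A$ is avoidable.

For Brownian motion and well separated balls, Carroll and Ortega-Cerd\`a \cite{COC} answered this question by a series test. Gardiner and Ghergu \cite{GG} weakened the separation condition, and Mimica and Vondra\v cek \cite{MV} extended the test to processes with jumps. Let $P_t$ be the law of $X_t-X_0$ and let $\psi$ be the characteristic exponent. The process is \emph{isotropic} if every $P_t$ is invariant under the orthogonal group. It is \emph{unimodal} if, in addition, $P_t$ has a radially nonincreasing density on $\R^d\setminus\{0\}$. In that case the potential measure
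$$
U=\int_0^\infty P_t\,dt
$$
also has such a density on $\R^d\setminus\{0\}$, the Green function $G(|x|)$.

\medskip
\noindent{\bf Theorem A} (\cite[Theorem 1.1]{MV}){\bf .} \emph{Let $d\ge3$, let $X$ be unimodal, and assume that for some $\alpha,C_L>0$,
\begin{equation}\label{e:scaling}
\psi(\lambda\xi)\ge C_L\lambda^\alpha\psi(\xi),\qquad \lambda\ge1,\ \xi\in\R^d.
\end{equation}
If $A$ is unavoidable, then $\sum_n G(|x_n|)/G(r_n)=\infty$. The converse holds provided that $\inf_{m\ne n}|x_m-x_n|^d\psi(1/|x_n|)G(r_n)>0$.}
\medskip

In \cite{MV} the balls are tested from the origin only. For the processes of Theorem A this makes no difference, by the proof of \cite[Proposition 3.1]{MV}. Our definition is that of \cite{H1}.

The most general results that we know are due to Hansen. In \cite{H1} he replaced \eqref{e:scaling} by a mild decay condition on a decreasing Green function, together with
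\begin{equation}\label{e:LD}
\int_0^r s^{d-1}G(s)\,ds\le Cr^dG(r),\qquad r>r_0,
\end{equation}
for balls of radii greater than $r_0$. In \cite{H2} he proved Wiener's test for Hunt processes whose Green function is comparable to a decreasing doubling function of a metric, and he deduced the series test under an analog of \eqref{e:LD}. These results also cover many processes that are not L\'evy processes. They do not cover all unimodal processes, for which even the Harnack inequality can fail \cite{GK}. For a general isotropic process, $U$ may give mass to spheres, so that there is no Green function at all.

The purpose of this paper is to remove all regularity assumptions. Except in Theorem \ref{t:sharp}(b), our only hypothesis is

\medskip
\noindent{\bf (H)}\quad \emph{$X$ is a transient isotropic L\'evy process in $\R^d$, and if $d=1$ it is unimodal.}
\medskip

\noindent Compound Poisson processes, and hence random walks, are included. Put
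$$
u(r)=U(\cB(0,r)),\qquad \Delta_n=\min_{m\ne n}|x_m-x_n|,
$$
$$
p_n=\frac{U(B_n)}{u(r_n)},\qquad
\theta_n=\min\Big\{1,\ \frac{\Delta_n^d\,u(r_n)}{r_n^d\,u(|x_n|)}\Big\}.
$$
The number $p_n$ is comparable to $\P_0(T_{B_n}<\infty)$, and $\theta_n$ measures how well $B_n$ is separated from the other balls.

\begin{Thm}\label{t:balls}
Assume {\bf (H)}.
\begin{itemize}
\item[(a)] If $A$ is unavoidable, then $\sum_np_n=\infty$.
\item[(b)] If $\sum_n\theta_np_n=\infty$, then $A$ is unavoidable.
\end{itemize}
In particular, under the separation condition
\begin{equation}\label{e:sep}
\inf_{m\ne n}\frac{|x_m-x_n|^d\,u(r_n)}{r_n^d\,u(|x_n|)}>0,
\end{equation}
$A$ is unavoidable if and only if $\sum_n U(B_n)/u(r_n)=\infty$. Moreover, for every collection of balls, with constants depending only on $d$,
\begin{equation}\label{e:quant-balls}
c\,\min\Big\{1,\sum_n\theta_np_n\Big\}\le\P_0(T_A<\infty)\le C\sum_np_n .
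\end{equation}
\end{Thm}

Under the assumptions of Theorem A one has $u(r)\asymp r^dG(r)\asymp1/\psi(1/r)$ and $p_n\asymp G(|x_n|)/G(r_n)$, by \cite[Lemmas 2.1 and 2.5]{MV}. So \eqref{e:sep} and our series reduce to those of Theorem A.

Following \cite{COC}, we call the balls \emph{regularly located} if $\inf_n\Delta_n>0$, if for some $R_0>0$ every ball of radius $R_0$ contains a center, and if $r_n=\phi(|x_n|)$ for a nonincreasing function $\phi:(0,\infty)\to(0,\infty)$. The next result extends \cite[Theorem 2]{COC} and \cite[Theorem 1.2]{MV}.

\begin{Thm}\label{t:regular}
Assume {\bf (H)}. A regularly located collection of balls is avoidable if and only if
\begin{equation}\label{e:regular}
\int_{|x|>1}\frac{\phi(|x|)^d}{u(\phi(|x|))}\,U(dx)<\infty .
\end{equation}
\end{Thm}

When $d\ge3$ we have $u(r)\asymp1/\psi(1/r)$, and both \eqref{e:sep} and \eqref{e:regular} can be expressed through $\psi$. Examples are given in Remark \ref{r:examples}.

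Both theorems rest on a criterion that applies to every closed set, and so to collections of balls with no separation. Let
$$
S_k=\{x:2^k\le|x|\le2^{k+1}\},\qquad \W(F)=\sum_{k\in\Z}\P_0(T_{F\cap S_k}<\infty).
$$

\begin{Thm}\label{t:wiener}
Assume {\bf (H)}. A closed set $F$ is unavoidable if and only if
\begin{equation}\label{e:wiener}
\sum_{k\ge0}\P_0(T_{F\cap S_k}<\infty)=\infty .
\end{equation}
If $0\notin F$, then $c\min\{1,\W(F)\}\le\P_0(T_F<\infty)\le\W(F)$, where $c>0$ depends only on $d$.
\end{Thm}

For unimodal processes the test can be written in Wiener's original form, with capacities and the level sets of the Green function. Let $\varrho_j=\sup\{r>0:G(r)>2^{-j}\}$, where $\sup\emptyset=0$, and let $\Lambda_j=\{x:\varrho_j\le|x|\le\varrho_{j+1}\}$.

\begin{Thm}\label{t:capacity}
Let $X$ be any transient unimodal L\'evy process in $\R^d$, $d\ge1$. A closed set $F$ is unavoidable if and only if
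$$
\sum_{j\ge1}2^{-j}\,\cp(F\cap\Lambda_j)=\infty .
$$
\end{Thm}

Our last result shows the limits of these theorems.

\begin{Thm}\label{t:sharp}
\begin{itemize}
\item[(a)] Assume {\bf (H)} and $d\ge3$. For every positive function $\omega$ with $\omega(r)\to0$ as $r\to\infty$, there is an avoidable collection of balls with $\sum_np_n=\infty$ and $\theta_n\ge\omega(|x_n|)$ for all $n$.
\item[(b)] For every $d\ge1$ there are a transient symmetric L\'evy process with smooth positive transition densities and a collection of balls such that \eqref{e:sep} holds, $\sum_np_n=\infty$, and \eqref{e:wiener} holds for $F=A$, but $\P_0(T_A<\infty)<1$.
\end{itemize}
\end{Thm}

Thus isotropy cannot be weakened to symmetry. On the line the two notions coincide, so unimodality cannot be dropped from {\bf (H)} when $d=1$. We make no claim about the optimality of \eqref{e:sep} when $d\le2$.

Let us describe the method. The proofs in \cite{MV,H1,H2} compare values of the Green function at comparable distances. We use instead the fact that, on the natural time scale, $P_t$ is close in total variation to its translates, uniformly over all processes satisfying {\bf (H)} (Lemma \ref{l:mixing}). Estimates of this type are familiar from the coupling of L\'evy processes, see \cite{SW}. Ours shows that the expected number of sets $F\cap S_k$ that are hit is, up to constants, largest when the process starts at the origin, and this yields Theorem \ref{t:wiener}. It also allows us to dominate $U$ by a sum of isotropic measures that are smooth at smaller and smaller scales and have geometrically decreasing masses. This controls the expected number of balls hit within one shell.

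Several ingredients are known. The probabilistic approach to Wiener's test goes back to It\^o--McKean and to Lamperti \cite{Lam}. A zero--one law is used for the present problem in \cite{HN,H1,H2}. Comparing each ball with a larger concentric one is the idea of Aikawa and Borichev \cite{AB}, and it is used in \cite{GG,MV,H1,H2}. Lemmas \ref{l:ball} and \ref{l:h} are variants of standard estimates, see \cite{Pru,G}.

Section \ref{s:prelim} contains the preliminaries. Theorem \ref{t:wiener} is proved in Section \ref{s:wiener}, and the remaining theorems follow in Sections \ref{s:balls}--\ref{s:sharp}. Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on $d$ and may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. We write $\|\mu\|$ for the total variation norm of a measure and $|E|$ for Lebesgue measure.

\section{Preliminary results}\label{s:prelim}

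Assume {\bf (H)}. By transience, $|X_t|\to\infty$ almost surely and $0<u(r)<\infty$ for $r>0$. Also $u(r)\to\infty$ as $r\to\infty$. For closed $F$ put $v_F(x)=\P_x(T_F<\infty)$. The Markov property gives $\E_xv_F(X_t)\le v_F(x)$. The strong Markov property at $T_F$ gives
\begin{equation}\label{e:occupation}
U(F-x)=\E_x[U(F-X_{T_F});T_F<\infty],
\end{equation}
and, for closed sets $F_i\subset F$ and numbers $w_i\ge0$,
\begin{equation}\label{e:markov}
\sum_iw_iv_{F_i}(x)\le v_F(x)\,\sup_y\sum_iw_iv_{F_i}(y).
\end{equation}
In the same way, $U(F')\ge v_F(0)u(r)$ whenever $F'$ contains the closed $r$-neighborhood of $F$.

\begin{Lem}\label{l:ball}
Let $B$ be a closed ball of radius $r$, and let $R\ge r$. Then
\begin{equation}\label{e:doubling}
u(R)\le C(R/r)^du(r),\qquad U(B)\le Cu(r),
\end{equation}
\begin{equation}\label{e:hit-ball}
v_B(x)\asymp U(B-x)/u(r),\qquad x\in\R^d.
\end{equation}
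The bounds \eqref{e:doubling} hold for every transient L\'evy process.
\end{Lem}

\begin{proof}
By \eqref{e:occupation}, $U(B)\le u(2r)$. Covering $\cB(0,R)$ by $C(R/r)^d$ balls of radius $r/2$ gives \eqref{e:doubling}. If $z\in B$, then $B-z$ contains the origin. It also contains every $y$ with $|y|\le r$ that makes an angle at most $\pi/3$ with the center of $B-z$. By isotropy, $U(B-z)\ge cu(r)$. Now \eqref{e:hit-ball} follows from \eqref{e:occupation}.
\end{proof}

Write $\psi(\xi)=a|\xi|^2+\int(1-\cos\langle\xi,y\rangle)\,\nu(dy)$, and let
$$
h(r)=\frac a{r^2}+\int\Big(1\wedge\frac{|y|^2}{r^2}\Big)\nu(dy)
$$
be Pruitt's function \cite{Pru}. It is continuous and positive, and
\begin{equation}\label{e:h}
L^{-2}h(r)\le h(Lr)\le h(r),\qquad L\ge1 .
\end{equation}
Given $r>0$, write $X=X_0+Y+Y'$, where $Y'$ is the compound Poisson process of the jumps larger than $r$, and $Y$ is a martingale independent of $Y'$. Let $J$ be the number of jumps of $Y'$ in $[0,t]$, and let $Y^*=\sup_{s\le t}|Y_s|$. Then, using Doob's inequality,
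\begin{equation}\label{e:split}
\E J\le th(r),\qquad \E (Y^*)^2\le 8d\,r^2\,th(r).
\end{equation}
Let $\Omega(s)$ be the mean of $\cos(s\zeta_1)$ over $\zeta$ in the unit sphere. If $d\ge2$, then $\Omega(s)<1$ for $s>0$ and $\Omega(s)\to0$ as $s\to\infty$. Hence $1-\Omega(s)\asymp1\wedge s^2$.

\begin{Lem}\label{l:h}
\begin{itemize}
\item[(i)] $\psi(\xi)\asymp h(1/|\xi|)$.
\item[(ii)] For every $\epsilon>0$ there is $K=K(d,\epsilon)$ such that $P_t(\cB(0,r))\le\epsilon$ whenever $th(r)\ge K$.
\item[(iii)] $u(r)\ge c/h(r)$. If $d\ge3$, then also $u(r)\le C/h(r)$.
\end{itemize}
\end{Lem}

\begin{proof}
For $d\ge2$, (i) follows from $\psi(\xi)=a|\xi|^2+\int(1-\Omega(|\xi||y|))\nu(dy)$. For unimodal processes, in particular for $d=1$, it is contained in \cite[Corollary 1 and Proposition 1]{G}. Let $Z$ be a centered Gaussian vector with covariance $2I$. By (i) and \eqref{e:h},
$$
P_t(\cB(0,r))\le e\,\E_0e^{-|X_t|^2/r^2}=e\,\E e^{-t\psi(Z/r)}\le e\,\E\exp\big(-c\,th(r)(1\wedge|Z|^2)\big).
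$$
This gives (ii). Integration in $t$ gives the upper bound in (iii). By \eqref{e:split}, the process started at $0$ stays in $\cB(0,r)$ up to time $c/h(r)$ with probability at least $1/2$, which gives the lower bound.
\end{proof}

\begin{Lem}\label{l:mixing}
For every $\epsilon>0$ there is $K=K(d,\epsilon)$ such that
$$
\|P_t-P_t(\cdot-y)\|\le\epsilon\qquad\text{whenever } |y|\le r\text{ and } th(r)\ge K .
$$
\end{Lem}

\begin{proof}
Let $d\ge2$. Let $b\ge b'>0$, and let $\zeta,\zeta'$ be independent and uniform on the unit sphere. Put $s(z)=(|z|^2-b^2-b'^2)/(2bb')$, so that $s(b\zeta+b'\zeta')=\langle\zeta,\zeta'\rangle$. Then $b\zeta+b'\zeta'$ has the density
$$
f(z)=\frac{c}{bb'}\,|z|^{2-d}\big(1-s(z)^2\big)^{(d-3)/2}\,\mathbf 1_{\{|s(z)|<1\}} .
$$
Choose $\kappa\in(0,1)$ with $\P(|\langle\zeta,\zeta'\rangle|>1-\kappa)\le\epsilon$. If $|s(z)|\le1-\kappa$, then $\sqrt\kappa\,b\le|z|\le2b$. If also $|y|\le b'/L$ with $L\ge1$, then
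$$
|s(z-y)-s(z)|\le\frac3L,\qquad\Big|\frac{|z-y|}{|z|}-1\Big|\le\frac1{L\sqrt\kappa}.
$$
So for a large $L=L(d,\epsilon)$ we have $f(z-y)\ge(1-\epsilon)f(z)$ for all such $z$ and $y$. Therefore
$$
\int|f(z)-f(z-y)|\,dz=2\int(f(z)-f(z-y))^+dz\le4\epsilon .
$$
Under $\P_0$, the vector $X_t$ is the sum of two independent isotropic vectors with law $P_{t/2}$. Conditioning on their lengths, we get for $|y|\le r$
$$
\|P_t-P_t(\cdot-y)\|\le4\epsilon+4P_{t/2}(\cB(0,Lr)).
$$

If $d=1$, then $P_t$ is a mixture of the uniform laws on $[-b,b]$, $b\ge0$. Those with $b\le Lr$ have total weight at most $P_t(\cB(0,Lr))$. Hence $\|P_t-P_t(\cdot-y)\|\le1/L+2P_t(\cB(0,Lr))$.

In both cases Lemma \ref{l:h}(ii) and \eqref{e:h} complete the proof.
\end{proof}

\begin{Lem}\label{l:01}
Let $F$ be closed, and let $w(x)$ be the $\P_x$-probability that $X$ visits $F$ at arbitrarily large times. Then $w\equiv1$ if $F$ is unavoidable, and $w\equiv0$ otherwise. In particular, $F$ is avoidable if it is covered, outside a bounded set, by compact sets $E_i$ with $\sum_iv_{E_i}(x)<\infty$ for some $x$.
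\end{Lem}

\begin{proof}
We have $w(x)=\E_xw(X_t)$ for all $t$, so $w$ is constant by Lemma \ref{l:mixing}. By martingale convergence, $w(X_n)$ tends to the indicator of the event in question, so the constant is $0$ or $1$. If it is $1$, then $F$ is unavoidable. The converse follows from the Markov property at the times $n=1,2,\dots$. The last assertion follows from the Borel--Cantelli lemma and $|X_t|\to\infty$.
\end{proof}

The next two lemmas concern sets that are much closer to the origin than the starting point is.

\begin{Lem}\label{l:inner}
Let $d\ge2$ and $\epsilon,K>0$. There is $\eta=\eta(d,\epsilon,K)\in(0,1/4)$ such that
$$
\P_x\big(T_{\cB(0,\eta|x|)}\le K/h(|x|)\big)\le\epsilon,\qquad x\ne0 .
$$
If $d\ge3$, there is $\eta=\eta(d,\epsilon)\in(0,1/4)$ such that $v_{\cB(0,\eta|x|)}(x)\le\epsilon$ for all $x\ne0$.
\end{Lem}

\begin{proof}
After rescaling space and time, we may assume that $|x|=1$ and $h(1)=1$. Take $\lambda=1$ for the first assertion and $\lambda=0$ for the second. Let $f(y)=e^{-|y|^2/\eta^2}$ and
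$$
w(y)=\int_0^\infty e^{-\lambda t}\,\E_yf(X_t)\,dt=\frac{\eta^d}{(4\pi)^{d/2}}\int\frac{\Omega(|y||\xi|)}{\lambda+\psi(\xi)}\,e^{-\eta^2|\xi|^2/4}\,d\xi .
$$
For $|y|\le\eta$ we have $f(y+z)+f(y-z)\ge2e^{-1}f(z)$, so $w(y)\ge w(0)/e$ by symmetry. With $T=T_{\cB(0,\eta)}$, the strong Markov property gives
$$
\E_x[e^{-\lambda T};T<\infty]\le e\,w(x)/w(0).
$$
By Lemma \ref{l:h}(i) and \eqref{e:h}, $c(1\wedge|\xi|^2)\le\psi(\xi)\le C(1\vee|\xi|^2)$. Hence, for $L\ge1$, the integral of $(\lambda+\psi)^{-1}$ over $\{|\xi|\le L\}$ is at most a constant $C(d,L)$; if $\lambda=0$, this uses $d\ge3$. It follows that
$$
\frac{w(x)}{w(0)}\le\sup_{s\ge L}|\Omega(s)|+C(d,L)\Big(c\int_{1\le|\xi|\le1/\eta}|\xi|^{-2}d\xi\Big)^{-1}.
$$
The last integral tends to infinity as $\eta\to0$, because $d\ge2$. Choose first $L$ large and then $\eta$ small.
\end{proof}

\begin{Lem}\label{l:reflection}
Let $d=1$, $x\ne0$, and let $F\subset(-|x|/2,|x|/2)$ be compact. Then $v_F(x)\le v_F(0)$.
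\end{Lem}

\begin{proof}
This is a standard reflection argument. Assume $x>0$. Let $\mathcal C$ be the class of Borel functions $f:\R\to[0,1]$ such that $f(y)\ge f(x-y)$ for all $y<x/2$. Let $q$ be the density of $P_t$ on $\R\setminus\{0\}$. For $f\in\mathcal C$ and $y<x/2$, the difference $P_t*f(y)-P_t*f(x-y)$ equals
$$
P_t(\{0\})\big(f(y)-f(x-y)\big)+\int_{-\infty}^{x/2}\big(q(y-z)-q(x-y-z)\big)\big(f(z)-f(x-z)\big)dz .
$$
This is nonnegative, since $|y-z|\le x-y-z$. So $P_t*f\in\mathcal C$. If $O\subset(-\infty,x/2)$ is open, then $\mathbf 1_O\in\mathcal C$ and $\mathbf 1_O\vee f\in\mathcal C$. By induction on $n$, the function $y\mapsto\P_y(X_{jt}\in O\text{ for some }0\le j\le n)$ lies in $\mathcal C$.

Take $t=2^{-i}$ and $n=N2^i$, and let $i\to\infty$. By right continuity, the probability of visiting $O$ during $[0,N]$ is at least as large from $0$ as from $x$. Now let $O$ decrease to $F$, use quasi-left continuity, and let $N\to\infty$.
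\end{proof}

\section{Proof of Theorem \ref{t:wiener}}\label{s:wiener}

The following inequality takes the place of the Harnack inequality.

\begin{Prop}\label{p:key}
Let $F_k\subset S_k$, $k\in\Z$, be closed sets. Then
$$
\sum_kv_{F_k}(x)\le C+2\sum_kv_{F_k}(0),\qquad x\in\R^d .
$$
\end{Prop}

\begin{proof}
By monotone convergence we may assume that only finitely many $F_k$ are nonempty. Put $\Phi=\sum_kv_{F_k}$ and $M=\sup\Phi<\infty$. Fix $x\ne0$. Let $K=K(d,1/4)$ be the constant of Lemma \ref{l:mixing}, and let $t=K/h(|x|)$. Then
\begin{equation}\label{e:shift}
\E_x\Phi(X_t)\le\E_0\Phi(X_t)+M/4\le\Phi(0)+M/4,
\end{equation}
and the same holds for any subsum of $\Phi$, with the same $M$.

Let $\eta=\eta(d,1/4,K)$ be as in Lemma \ref{l:inner} if $d\ge2$, and let $\eta=1/4$ if $d=1$. Let $N$ be the number of shells $S_k$ that contain a point $X_s$ with $s\le t$ and $|X_s|\ge\eta|x|$. We first show that $\E_xN\le C$. Decompose $X$ as in \eqref{e:split}, with $r=|x|$. The path up to time $t$ is covered by $J+1$ closed balls of radius $Y^*$. The part of such a ball lying in $\{|z|\ge\eta|x|\}$ meets at most
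$$
2+\log_2\Big(1+\frac{2Y^*}{\eta|x|}\Big)\le2+\frac{3Y^*}{\eta|x|}
$$
shells. Since $J$ and $Y^*$ are independent, \eqref{e:split} gives
$$
\E_xN\le(K+1)\big(2+3\sqrt{8dK}/\eta\big)\le C .
$$

Let $d\ge2$, $T=T_{\cB(0,\eta|x|)}$ and $\sigma=t\wedge T$. At most $N$ of the sets $F_k$ are visited during $[0,\sigma)$. By the strong Markov property, Lemma \ref{l:inner} and \eqref{e:shift},
$$
\Phi(x)\le\E_xN+\E_x\Phi(X_\sigma)\le C+\E_x\Phi(X_t)+M\,\P_x(T\le t)\le C+\Phi(0)+M/2 .
$$

Let $d=1$. Write $\Phi=\Phi'+\Phi''$, where $\Phi'$ is the sum over those $k$ with $2^{k+1}<|x|/2$. By Lemma \ref{l:reflection}, $\Phi'(x)\le\Phi'(0)$. The remaining shells lie in $\{|z|\ge|x|/4\}$, so
$$
\Phi''(x)\le\E_xN+\E_x\Phi''(X_t)\le C+\Phi''(0)+M/4 .
$$

In both cases $\Phi(x)\le C+\Phi(0)+M/2$, and this is trivial for $x=0$. Taking the supremum over $x$ gives $M\le2C+2\Phi(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:wiener}]
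Let $0\notin F$. The upper bound for $v_F(0)$ is subadditivity. Let $\Phi$ be a finite subsum of $\sum_kv_{F\cap S_k}$. By \eqref{e:markov} and Proposition \ref{p:key},
\begin{equation}\label{e:lower}
v_F(0)\ge\frac{\Phi(0)}{C+2\Phi(0)} .
\end{equation}
Letting $\Phi(0)$ increase to $\W(F)$ gives the lower bound.

Now let $F$ be any closed set. If the series in \eqref{e:wiener} converges, then $F$ is avoidable by Lemma \ref{l:01}. If it diverges, then \eqref{e:lower} shows that for every $m$ the set $F\cap\{|x|\ge2^m\}$ is hit with $\P_0$-probability at least $1/2$. Paths are bounded on bounded time intervals. So, with probability at least $1/2$, the set $F$ is visited at arbitrarily large times. By Lemma \ref{l:01}, it is unavoidable.
\end{proof}

\section{Proof of Theorem \ref{t:balls}}\label{s:balls}

We have to bound the expected number of balls that are hit within one shell. The difficulty is that $U$ may concentrate near spheres that pass through many of the balls. The first lemma limits this effect, and the second shows that only a small part of $U$ can be so concentrated.

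\begin{Lem}\label{l:caps}
Let $d\ge2$, let $m$ be an isotropic measure, and let $0<\rho\le s\le|z|$. Then
$$
m(\cB(z,\rho))\le C(\rho/s)^{d-1}\,m(\cB(z,s)).
$$
\end{Lem}

\begin{proof}
We may assume that $\rho\le s/2$ and that $m$ is the uniform law on a sphere about the origin which meets $\cB(z,\rho)$ at a point $y$. Then $|y|\ge s/2$, $\cB(z,\rho)\subset\cB(y,2\rho)$ and $\cB(y,s/2)\subset\cB(z,s)$. It remains to note that $m(\cB(y,\tau))\asymp(\tau/|y|)^{d-1}$ for $\tau\le2|y|$.
\end{proof}

Let $\varphi_\rho$ be the uniform law on $\cB(0,\rho)$, and let $\varphi_0$ be the unit mass at the origin.

\begin{Lem}\label{l:decomposition}
Let $0<r\le R$, and let $L\ge0$ be the largest integer with $16^Lh(R)\le h(r)$. Put $\rho_0=R$ and $\rho_{L+1}=0$. For $1\le l\le L$, choose $\rho_l\in[r,R]$ with $h(\rho_l)=16^lh(R)$. Then there are isotropic measures $m_0,\dots,m_{L+1}$ such that
$$
U\le\sum_{l=0}^{L+1}\varphi_{\rho_l}*m_l,
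$$
where $m_0(\cB(y,R))\le Cu(R)$ for all $y$, and $\|m_l\|\le C\,8^{-l}/h(R)$ for $l\ge1$.
\end{Lem}

\begin{proof}
Let $K=K(d,1/2)$ be as in Lemma \ref{l:mixing}. Put $t_{-1}=\infty$, $t_l=K/h(\rho_l)$ for $0\le l\le L$, and $U_t=\int_0^tP_s\,ds$. The measure $\beta_l=(P_{t_l}-\varphi_{\rho_l}*P_{t_l})^+$ is isotropic, and $\|\beta_l\|\le1/2$ by Lemma \ref{l:mixing}. We have
$$
U_{t_{l-1}}\le U_{t_l}+P_{t_l}*U_{t_{l-1}}\le U_{t_l}+\varphi_{\rho_l}*P_{t_l}*U_{t_{l-1}}+\beta_l*U_{t_{l-1}} .
$$
Iterate this inequality in its last term. By \eqref{e:doubling}, $\beta_l^{*n}*U_{t_{l-1}}\to0$ on bounded sets as $n\to\infty$. So, with $\Gamma_l=\sum_{n\ge0}\beta_l^{*n}$,
$$
U_{t_{l-1}}\le\Gamma_l*U_{t_l}+\varphi_{\rho_l}*\Gamma_l*P_{t_l}*U_{t_{l-1}},\qquad\|\Gamma_l\|\le2 .
$$
Applying this successively for $l=0,\dots,L$, we obtain the asserted inequality with
$$
m_l=\Gamma_0*\dots*\Gamma_l*P_{t_l}*U_{t_{l-1}}\quad(l\le L),\qquad m_{L+1}=\Gamma_0*\dots*\Gamma_L*U_{t_L}.
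$$
The bound on $m_0$ follows from \eqref{e:doubling}. For $l\ge1$ we have $\|m_l\|\le2^{l+1}t_{l-1}=32K\,8^{-l}/h(R)$.
\end{proof}

Let $I_k=\{n:B_n\cap S_k\ne\emptyset\}$. This is a finite set.

\begin{Prop}\label{p:shell}
For all $k\in\Z$ and $x\in\R^d$, $\ \sum_{n\in I_k}\theta_nv_{B_n}(x)\le C$.
\end{Prop}

\begin{proof}
Put $R=2^k$. If $n\in I_k$ and $r_n>R/2$, then $B_n\cap\cB(0,3R)$ contains a ball of radius $R/2$. There are at most $6^d$ such $n$, and we discard them. For the others, $R/2\le|x_n|\le5R/2$. Put
$$
s_n=\max\{r_n,(\Delta_n\wedge R)/3\},\qquad D_n=\cB(x_n,s_n)\subset\cB(0,3R).
$$
The balls $B_n$ are disjoint, and so are the balls $\cB(x_n,(\Delta_n\wedge R)/3)$. Hence no point lies in more than two of the $D_n$. We also discard the at most two indices with $x\in D_n$, and we call the remaining set $I$. Each discarded term is at most $1$. By \eqref{e:hit-ball}, it suffices to show that $\Sigma(U)\le C$, where
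$$
\Sigma(w)=\sum_{n\in I}\frac{\theta_n}{u(r_n)}\,w(B_n-x).
$$

We claim that
\begin{equation}\label{e:theta1}
\frac{\theta_n}{u(r_n)}\le\frac{C}{u(R)}\Big(\frac{s_n}{r_n}\Big)^d .
\end{equation}
If $\Delta_n\le R$, this follows from $\Delta_n\le3s_n$ and $u(|x_n|)\ge cu(R)$. Otherwise $s_n\ge R/3$, and it follows from $\theta_n\le1$ and \eqref{e:doubling}. Since $\theta_n\le\theta_n^{1-1/d}$, we also have
\begin{equation}\label{e:theta2}
\frac{\theta_n}{u(r_n)}\le C\Big(\frac{s_n}{r_n}\Big)^{d-1}u(r_n)^{-1/d}\,u(R)^{-1+1/d}.
\end{equation}

If $d=1$, then $G$ is monotone on the interval $D_n-x$, which does not contain $0$. Hence $U(B_n-x)\le2(r_n/s_n)U(D_n-x)$. By \eqref{e:theta1} and \eqref{e:doubling}, $\Sigma(U)\le CU(\cB(-x,3R))/u(R)\le C$.

Let $d\ge2$. We may assume $I\ne\emptyset$; put $r=\min_{n\in I}r_n$. We show that for every finite isotropic measure $m$ and every $\rho\in[0,R]$,
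\begin{equation}\label{e:one-scale}
\Sigma(\varphi_\rho*m)\le C\gamma\|m\|,\qquad\text{where }\ \gamma=u(\rho\vee r)^{-1/d}\,u(R)^{-1+1/d}.
\end{equation}
Put $w=\varphi_\rho*m$ and $z_n=x_n-x$, so that $|z_n|>s_n$. Let $a_n$ be the $n$th term of $\Sigma(w)$. If $\rho>r_n$, then
\begin{equation}\label{e:smooth}
w(B_n-x)\le(r_n/\rho)^d\,m(\cB(z_n,2\rho)).
\end{equation}
We distinguish three cases.

\emph{Case 1: $\rho\le r_n$.} Lemma \ref{l:caps} for the isotropic measure $w$, together with \eqref{e:theta2}, gives $a_n\le C\gamma\,w(D_n-x)$.

\emph{Case 2: $r_n<\rho\le s_n/2$.} By \eqref{e:smooth}, Lemma \ref{l:caps} for $m$, and \eqref{e:theta2},
$$
a_n\le C\,\frac{r_n}{\rho}\,u(r_n)^{-1/d}\,u(R)^{-1+1/d}\,m(D_n-x)\le C\gamma\,m(D_n-x).
$$
The last step uses \eqref{e:doubling}.

\emph{Case 3: $\rho>r_n$ and $\rho>s_n/2$.} Put $\widetilde w=\varphi_{4\rho}*m$. For $y\in\cB(z_n,2\rho)$ we have $D_n-x\subset\cB(y,4\rho)$. Hence $\widetilde w(D_n-x)\ge(s_n/4\rho)^dm(\cB(z_n,2\rho))$. By \eqref{e:smooth} and \eqref{e:theta1},
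$$
a_n\le C\,\widetilde w(D_n-x)/u(R)\le C\gamma\,\widetilde w(D_n-x).
$$

The measures $w$, $m$ and $\widetilde w$ have the same mass, and the $D_n$ overlap at most twice. Summing over $n$ gives \eqref{e:one-scale}.

Now apply Lemma \ref{l:decomposition}. For $1\le l\le L+1$ we have $h(\rho_l\vee r)\le16^lh(R)$. By Lemma \ref{l:h}(iii), the value of $\gamma$ for $\rho=\rho_l$ is at most $C16^{l/d}h(R)\le C4^lh(R)$. So $\Sigma(\varphi_{\rho_l}*m_l)\le C2^{-l}$. The measure $\varphi_R*m_0$ has density at most $Cu(R)/R^d$, so by \eqref{e:theta1},
$$
\Sigma(\varphi_R*m_0)\le CR^{-d}\sum_{n\in I}s_n^d\le C .
$$
Summing over $l$ gives $\Sigma(U)\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:balls}]
By \eqref{e:hit-ball}, $v_{B_n}(0)\asymp p_n$. This gives the upper bound in \eqref{e:quant-balls} and, with Lemma \ref{l:01}, part (a). By subadditivity, \eqref{e:markov} and Proposition \ref{p:shell},
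\begin{equation}\label{e:balls-shells}
\sum_n\theta_nv_{B_n}(x)\le\sum_{k\in\Z}\sum_{n\in I_k}\theta_nv_{B_n\cap S_k}(x)\le C\sum_{k\in\Z}v_{A\cap S_k}(x).
\end{equation}
In particular, $\sum_n\theta_np_n\le C\W(A)$. The set $A$ is closed and $0\notin A$, so $A$ meets only finitely many $S_k$ with $k<0$. Part (b) and the lower bound in \eqref{e:quant-balls} now follow from Theorem \ref{t:wiener}. Finally, \eqref{e:sep} says that $\inf_n\theta_n>0$.
\end{proof}

\section{Proof of Theorem \ref{t:regular}}\label{s:regular}

In this section constants may also depend on the collection of balls. For $s\ge0$ put
$$
V(s)=\sup\{r^d/u(r):0<r\le\phi(s\vee1)\}.
$$
This function is nonincreasing. By \eqref{e:doubling} it is bounded, and $V(s)\asymp\phi(s)^d/u(\phi(s))$ for $s\ge1$. So \eqref{e:regular} is equivalent to $\int V(|y|)\,U(dy)<\infty$. For every nonincreasing $f\ge0$,
\begin{equation}\label{e:dilate}
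\int f(|y|/2)\,U(dy)\le C\int f(|y|)\,U(dy).
\end{equation}
Indeed, the superlevel sets of $f(|\cdot|)$ are balls, and $u(2r)\le Cu(r)$.

\begin{proof}[Proof of Theorem \ref{t:regular}]
Put $L=R_0+\phi(1)+1$ and $I=\{n:|x_n|\ge4L\}$. For $n\in I$, Fubini's theorem gives
$$
\int_{\cB(0,L)}U(B_n-x)\,dx=\int|\cB(0,L)\cap(B_n-y)|\,U(dy).
$$
The integrand on the right is at most $|B_n|$. It equals $|B_n|$ if $|y-x_n|\le R_0$, and it vanishes if $|y-x_n|>2L$. By \eqref{e:hit-ball},
\begin{equation}\label{e:average}
cV(|x_n|)\,U(\cB(x_n,R_0))\le\int_{\cB(0,L)}v_{B_n}(x)\,dx\le CV(|x_n|)\,U(\cB(x_n,2L)).
\end{equation}
Note that $|y|/2\le|x_n|\le2|y|$ for $y\in\cB(x_n,2L)$.

Suppose that \eqref{e:regular} holds. The balls $\cB(x_n,2L)$ have bounded overlap, since $\inf_n\Delta_n>0$. By \eqref{e:average} and \eqref{e:dilate}, $\sum_{n\in I}v_{B_n}$ is integrable over $\cB(0,L)$, and hence finite at some point. By Lemma \ref{l:01}, $A$ is avoidable.

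Conversely, suppose that $A$ is avoidable. Then $\W(A)<\infty$ by Theorem \ref{t:wiener}. By \eqref{e:balls-shells} and Proposition \ref{p:key}, the function $\sum_n\theta_nv_{B_n}$ is bounded. Put $V^*(s)=\min\{V(s),1/u(s\vee1)\}$, which is nonincreasing. Since $\inf_n\Delta_n>0$, we have $\theta_nV(|x_n|)\ge cV^*(|x_n|)$ for $n\in I$. The balls $\cB(x_n,R_0)$, $n\in I$, cover the complement of a bounded set. So \eqref{e:average} gives $\int V^*(2|y|)\,U(dy)<\infty$, and then $\int V^*(|y|)\,U(dy)<\infty$ by \eqref{e:dilate}. For $s>s_0$,
$$
V^*(s)\big(u(s)-u(s_0)\big)\le\int_{|y|>s_0}V^*(|y|)\,U(dy).
$$
Let $s\to\infty$ and then $s_0\to\infty$. Since $u(s)\to\infty$, we find that $V^*(s)u(s)\to0$. Hence $V^*(s)=V(s)$ for all large $s$, and \eqref{e:regular} follows.
\end{proof}

\begin{Rem}\label{r:examples}
Suppose that $u\asymp\widetilde u$ for a continuous nondecreasing function $\widetilde u$. Integrating over the superlevel sets of $V$ shows that \eqref{e:regular} is equivalent to
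$$
\int_1^\infty\frac{\phi(r)^d}{\widetilde u(\phi(r))}\,d\widetilde u(r)<\infty .
$$
For $d\ge3$, Lemma \ref{l:h} allows any such $\widetilde u$ comparable to $1/\psi(1/r)$. Here are two examples with $d\ge3$.

For the subordinate Brownian motion with $\psi(\xi)=1/\log(1+|\xi|^{-2})$, we have $u(r)\asymp\log(1+r^2)$. Both \eqref{e:scaling} and \eqref{e:LD} fail, since either one forces $u$ to grow at least like a power. Regularly located balls are avoidable if and only if $\int_1^\infty\phi(r)^{d-2}r^{-1}dr<\infty$.

For the compound Poisson process with jumps uniform on the unit sphere, $U$ gives mass to that sphere, and $u(r)\asymp1+r^2$. The condition becomes $\int_1^\infty r\phi(r)^d\,dr<\infty$.
\end{Rem}

\section{Proof of Theorem \ref{t:capacity}}\label{s:capacity}

Let $X$ be transient and unimodal. For a compact set $E$ there is a measure $\mu_E$ on $E$, the equilibrium measure, such that $(\mu_E*U)(dx)=v_E(x)\,dx$, and $\cp(E)=\mu_E(E)$; see \cite[Chapter II]{Ber}. Since $U$ is infinite, $G>0$ on $(0,\infty)$. Also $G(r)\to0$ as $r\to\infty$. Otherwise $(P_t*U)(\cB(0,1))=\int_t^\infty P_s(\cB(0,1))\,ds$ would not tend to zero as $t\to\infty$. Hence the $\varrho_j$ are finite and increase to infinity.

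Although $G$ need not be doubling, it changes only by a bounded factor over distances of order
$$
\ell(r)=\inf\{s>0:u(s)\ge u(r)/2\}.
$$
Note that $\ell(r)\le r$, $\ell(r)\to\infty$ as $r\to\infty$, and $u(\ell(r))\ge u(r)/2$.

\begin{Lem}\label{l:harnack}
If $\ell=\ell(r)>0$, then $G(s)\ge c\,G(s-\ell/8)$ for all $s\ge r$.
\end{Lem}

\begin{proof}
Let $E=\{\ell\le|y|\le r\}$. Then $U(E)\ge u(r)/2$, so $v_E(0)\ge c$ by \eqref{e:occupation} and \eqref{e:doubling}. The measure $\kappa(dy)=\P_0(X_{T_E}\in dy,\ T_E<\infty)$ is isotropic, is carried by $E$, and has mass at least $c$. By the strong Markov property, $U\ge\kappa*U$. Thus
$$
G(|z|)\ge\int G(|z-y|)\,\kappa(dy)\qquad\text{for almost all }z.
$$
If $|z|\ge r$, $y\in E$ and $\langle y,z\rangle\ge\frac34|y||z|$, then $|z-y|^2\le|z|^2-|z||y|/2$, and so $|z-y|\le|z|-\ell/4$. By isotropy, these $y$ carry a fixed fraction of $\kappa$. Hence $G(s)\ge cG(s-\ell/4)$ for almost all $s\ge r$. The lemma follows by monotonicity.
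\end{proof}

\begin{proof}[Proof of Theorem \ref{t:capacity}]
By Lemma \ref{l:harnack}, $G(s-1)\le CG(s+1)$ for all large $s$. So there is $j_0$ such that, for $j\ge j_0$, we have $\varrho_j>2$ and
\begin{equation}\label{e:level}
G(s)\asymp2^{-j},\qquad\varrho_j-1\le s\le\varrho_{j+1}+1 .
\end{equation}
Consequently, for almost every $x\in\cB(0,1)$ and all $j\ge j_0$,
\begin{equation}\label{e:cap}
v_{F\cap\Lambda_j}(x)=\int G(|x-y|)\,\mu_{F\cap\Lambda_j}(dy)\asymp2^{-j}\cp(F\cap\Lambda_j).
\end{equation}
If the series in the theorem converges, then $F$ is avoidable by \eqref{e:cap} and Lemma \ref{l:01}.

Conversely, let $F$ be avoidable. By Theorem \ref{t:wiener} and Proposition \ref{p:key}, the function $\sum_{k\ge0}v_{F\cap S_k}$ is bounded. Let $k$ be so large that $\ell=\ell(2^k)>0$. Cover $S_k$ by closed balls $Q_i$ of radius $\ell/16$, with centers in $S_k$ and with overlap at most $C$. By Lemma \ref{l:harnack}, $G$ varies by a bounded factor on $Q_i\cap S_k$. By \eqref{e:level}, this set meets at most $C$ of the $\Lambda_j$ with $j\ge j_0$. Using Lemma \ref{l:ball}, we get for every $y$
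$$
\sum_{j\ge j_0}v_{\Lambda_j\cap S_k}(y)\le C\sum_iv_{Q_i}(y)\le C\sum_i\frac{U(Q_i-y)}{u(\ell/16)}\le C\,\frac{u(2^{k+2})}{u(\ell)}\le C .
$$
By \eqref{e:markov}, $\sum_{j\ge j_0}v_{F\cap\Lambda_j\cap S_k}\le Cv_{F\cap S_k}$. Summing over $k$ shows that $\sum_{j\ge j_1}v_{F\cap\Lambda_j}$ is bounded for some $j_1$. By \eqref{e:cap}, the series in the theorem converges.
\end{proof}

\section{Proof of Theorem \ref{t:sharp}}\label{s:sharp}

\subsection{The separation condition}
Assume {\bf (H)} and $d\ge3$. Write $E^+$ for the closed $2$-neighborhood of a set $E$.

\begin{Lem}\label{l:cluster}
For every $\epsilon\in(0,1)$ there is $b>0$ with the following property. For arbitrarily large $R$ there is a compact set $E\subset\{|y|\ge R\}$ such that
$$
U(E)\ge b\,u(R),\qquad v_{E^+}(0)\le C\epsilon,\qquad u(|y|)\le Cu(R)\ \text{ for }y\in E^+ .
$$
\end{Lem}

\begin{proof}
Suppose first that $\limsup_{r\to\infty}u(2r)/u(r)>1$. Then, for some $c_0>0$ and arbitrarily large $R$, the shell $\{2R\le|y|\le4R\}$ has $U$-measure at least $c_0u(R)$. Let $\eta=\eta(d,\epsilon)$ be as in Lemma \ref{l:inner}. Cover the shell by $C\eta^{-d}$ closed balls of radius $\eta R$ with centers in the shell. One of them, $E=\cB(z,\eta R)$, satisfies $U(E)\ge c\,c_0\eta^du(R)$. For large $R$ we have $E^+\subset\cB(z,\eta|z|)$, so $v_{E^+}(0)\le\epsilon$ by Lemma \ref{l:inner} and translation invariance. The last property follows from \eqref{e:doubling}.

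Otherwise $u(2r)/u(r)\to1$. Let $R'$ be the least number of the form $2^iR$ with $u(R')\ge(1+\epsilon)u(R)$, and put $E=\{R\le|y|\le R'\}$. Then $U(E)\ge\epsilon u(R)$. For large $R$,
$$
u(2R')\le(1+2\epsilon)u(R),\qquad u(R/2)\ge(1-\epsilon)u(R),
$$
and the closed $R/4$-neighborhood of $E^+$ lies in $\{R/2<|y|\le2R'\}$. Therefore $v_{E^+}(0)\,u(R/4)\le3\epsilon u(R)$, and \eqref{e:doubling} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}(a)]
Given $\epsilon$, take $b$, $R$ and $E$ from Lemma \ref{l:cluster}, and put $s=(b\,u(R))^{1/d}$. By Lemma \ref{l:h}(iii) and \eqref{e:h}, $u(R)=O(R^2)$. So $2<s<R/4$ when $R$ is large.

For $w\in[0,s)^d$, consider the closed unit balls that are centered at points of $w+s\Z^d$ and meet $E$. They are disjoint and lie in $E^+$. The average over $w$ of their total $U$-measure is at least $|\cB(0,1)|s^{-d}U(E)\ge|\cB(0,1)|$. We can therefore fix $w$ so that this finite family satisfies $\sum p_n\ge|\cB(0,1)|/u(1)$. If all other centers are at distance at least $s$ from those of the family, then its members satisfy
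$$
\theta_n\ge\min\Big\{1,\frac{s^du(1)}{Cu(R)}\Big\}=\min\{1,b\,u(1)/C\}=:\theta(\epsilon).
$$
The right side does not depend on $R$.

Carry this out for $\epsilon=2^{-i}$, $i\ge1$. Choose $R=R_i$ inductively, so large that $\omega\le\theta(2^{-i})$ on $[R_i-2,\infty)$, that $R_i\ge\max\{8,R_{i-1}\}$, and that all earlier families lie in $\cB(0,R_i/2)$. The union of the families has $\sum_np_n=\infty$ and $\theta_n\ge\omega(|x_n|)$. It is avoidable by Lemma \ref{l:01}, since $\sum_iv_{E_i^+}(0)<\infty$.
\end{proof}

\subsection{A symmetric counterexample}
We construct a process for which one rare jump causes a long sequence of widely separated balls to be hit.

\begin{proof}[Proof of Theorem \ref{t:sharp}(b)]
Let $e_1$ be the first coordinate vector, and put
$$
X_t=W_t+e_1\sum_{m\ge1}\big(2y_mM^m_t+y_mN^m_t+L_mZ^m_t\big),
$$
where all the processes on the right are independent. Here $W$ is a Brownian motion in $\R^d$. The processes $M^m$ and $N^m$ are continuous-time simple symmetric random walks on $\Z$, with jump rates $\lambda_m/t_m$ and $2^{-m}/t_m$. The process $Z^m$ is compound Poisson, with rate $1/t_m$ and jumps uniform on $[-1,1]$. We call the $m$th summand \emph{level $m$}, and we write $X^{<m}$ for the sum of $W$ and the levels below $m$.

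\emph{Choice of parameters.} Choose $\lambda_m$ so large that, with probability at least $1/4$, the walk $M^m$ visits all the points $2^i$, $1\le i\le2^m$, during $[t_m/2,t_m]$. This probability does not depend on $t_m$. The choice is possible by Donsker's theorem, because linear Brownian motion takes both signs during $[1/2,1]$ with probability $1/2$. Next, let $t_m$ increase so fast that the total jump rate $q_m$ of the levels above $m$ satisfies $q_0\le1$ and $q_mt_m\le2^{-m}$ for $m\ge1$. Finally, put $K_0=1$, and choose inductively $y_m\ge8K_{m-1}$ so large that
\begin{equation}\label{e:low-levels}
\P_0\Big(\sup_{t\le2^mt_m}|X^{<m}_t|\ge y_m/8\Big)\le2^{-m},
\end{equation}
and then $K_m=2^{2^m+2}y_m$ and $L_m=2^mK_mt_{m+1}$.

The L\'evy measure of $X$ is finite and symmetric. Because of $W$, the transition densities are smooth and positive. The balls are
$$
B_{m,i}=\cB\big((2^{i+1}+1)y_me_1,\ y_m/4\big),\qquad1\le i\le2^m,
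$$
and $A_m=\bigcup_iB_{m,i}\subset\cB(0,K_m)$.

\emph{Transience and avoidability.} Let $\sigma_m$ be the first jump time of $Z^m$. Let $J_t$ be the largest $j$ with $\sigma_j\le t$, and $J_t=0$ if there is none. Conditioning on everything except the size of the first jump of $Z^j$, we get
$$
\P_0(|X_t|\le2K_m,\ J_t=j)\le\frac{2K_m}{L_j}\,\P_0(J_t=j)\le\frac{2K_m}{L_j}\,\P_0(\sigma_{j+1}>t).
$$
So the expected time spent in $\cB(0,2K_m)$ after $\sigma_m$ is at most
$$
2K_m\sum_{j\ge m}t_{j+1}/L_j\le2^{2-m}.
$$
In particular, $X$ is transient. By the strong Markov property, $A_m$ is visited at or after time $\sigma_m$ with probability at most $2^{2-m}/u(1)$.

Now suppose that $\sigma_m\le2^mt_m$, that the event in \eqref{e:low-levels} does not occur, and that neither $N^m$ nor any level above $m$ jumps before $\sigma_m$. This fails with probability at most $e^{-2^m}+3\cdot2^{-m}$. When it holds, $X$ stays within $y_m/8$ of $2y_m\Z e_1$ during $[0,\sigma_m)$, and so it misses $A_m$ during that time.

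Altogether, $\sum_mv_{A_m}(0)<\infty$. Hence $A=\bigcup_{m\ge m_0}A_m$ satisfies $\P_0(T_A<\infty)<1$ if $m_0$ is large.

\emph{Divergence.} Consider the following four independent events, which concern the time interval $[0,t_m]$:
\begin{itemize}
\item $N^m$ jumps exactly once, by $+1$, and does so before time $t_m/2$;
\item neither $Z^m$ nor any level above $m$ jumps;
\item $|X^{<m}|<y_m/8$ throughout;
\item $M^m$ visits all the points $2^i$, $1\le i\le2^m$, during $[t_m/2,t_m]$.
\end{itemize}
The first has probability at least $c2^{-m}$, and the others have probability at least $c$. On their intersection, $X$ comes within $y_m/8$ of the center of every $B_{m,i}$. Therefore $v_{B_{m,i}}(0)\ge c2^{-m}$ and, by \eqref{e:doubling},
$$
U(B_{m,i})\ge c2^{-m}u(y_m/8)\ge c2^{-m}u(y_m/4).
$$
There are $2^m$ balls in $A_m$. So $\sum_np_n=\infty$ and $\sum_nv_{B_n}(0)=\infty$.

The norms of consecutive centers have ratio at least $9/5$, and $r_n\le|x_n|/20$. Each shell $S_k$ thus meets a bounded number of balls, and \eqref{e:wiener} holds for $F=A$. Finally, $\Delta_n\ge c|x_n|$, so \eqref{e:sep} follows from \eqref{e:doubling}.
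\end{proof}

\end{document}
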